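\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Sub-Richardson dispersion of tracer particles in a time-correlated compressible flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Particles floating on turbulent water have been reported to separate as $\langle\Delta^2(t)\rangle\propto t^\alpha$ with $\alpha=1.65\pm0.1$, at a compressibility ${\cal C}\approx1/2$. The Gaussian white-in-time theory gives $\alpha=3$ there, and never less than $15/7$. We prove two-sided dispersion bounds for a surface flow made of a dilute gas of swept eddies, with Kolmogorov scaling, finite lifetimes and arbitrary Kubo number. The bounds are uniform in the length of the inertial range. Weak eddies with ${\cal C}<1/2$ obey Richardson's law. Strong downwelling eddies give $12/7<\alpha<7/4$ for every ${\cal C}>0$, with a limiting value independent of ${\cal C}$ and of the eddy profile. In this regime large tracer triangles collapse into needles.
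\end{abstract}
\maketitle

{\em Introduction}.---
Plastic debris, plankton and buoys are spread by turbulence while confined to the water surface. They gather above downwellings, so the planar velocity ${\bf v}$ that carries them is compressible although the water is not. The effect is measured by
\begin{equation}
{\cal C}=\langle(\nabla\cdot{\bf v})^2\rangle/\langle|\nabla{\bf v}|^2\rangle .
\end{equation}
Cressman, Goldburg and Schumacher \cite{cgs} found ${\cal C}\approx1/2$ in a stirred tank and in simulations. Their fits of the mean square pair separation gave exponents $\alpha$ from 1.65 to 1.8, far below Richardson's value 3. They explained this qualitatively. They left open whether a non-Gaussian flow with a finite correlation time has a transition from weak to strong compressibility.

That transition is understood in the Kraichnan flow, which is Gaussian and white in time. If this flow is tuned to Richardson scaling and smoothed at small scales, then in two dimensions $\alpha=3$ for ${\cal C}\le1/2$. Above this value trajectories coalesce and $\alpha=15/(3+4{\cal C})\ge15/7$ \cite{gv,ev,chaves}. Recent rigorous results on this flow are in \cite{dgp}. Time correlations are known to shift the clustering threshold of smooth flows \cite{boffetta,gm,dmv}. For the inertial range there are scaling arguments \cite{chaves,shiv} and a recent theorem of Fefferman and Mayboroda \cite{fm}. They prove $\alpha=3$, at small Kubo number, for an incompressible flow in which large eddies sweep small ones \cite{jimenez}.

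We address two questions for a compressible flow of this kind. The first is the value of $\alpha$. We allow any Kubo number and take the density of eddies as the small parameter. We prove that both regimes exist, and that strong eddies give $\alpha=1.73\pm0.02$ with no fitted constant.

The second question is the shape of tracer triplets. As in \cite{cp,cgs}, let ${\bf a}_1=({\bf x}_2-{\bf x}_1)/\sqrt2$, ${\bf a}_2=(2{\bf x}_3-{\bf x}_1-{\bf x}_2)/\sqrt6$, $R^2=a_1^2+a_2^2$, and
\begin{equation}
I_2=\tfrac12\Big[1-\sqrt{1-4({\bf a}_1\times{\bf a}_2)^2/R^4}\,\Big].
\end{equation}
Flattening has been analyzed for infinitesimal triangles in smooth, white-in-time compressible flows \cite{wg}, but in \cite{cgs} it persisted at large $R$. We prove that the mean of $I_2$, weighted by $R^2$, decays at least as a power of time.

{\em Model setup}.---
The flow is a Poisson superposition of eddies \cite{caglar} with the sweeping rule of \cite{jimenez,fm}. An eddy of radius $\ell$ has lifetime $\tau_\ell=\ell^{2/3}$, and the radii fill an inertial range $\eta\le\ell\le L$. Birth times, birthplaces and radii $(t_j,{\bf c}_j,\ell_j)$ form a Poisson process of intensity
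\begin{equation}
\phi\,\ell^{-3}\tau_\ell^{-1}\,dt\,d^2c\,d\ell .
\end{equation}
Thus $\phi$ sets the area fraction covered by each octave. Every eddy is a spiral sink,
\begin{equation}
{\bf v}_j=\ell_j^{1/3}\,{\bf U}\Big(\frac{{\bf x}-{\bf X}_j(t)}{\ell_j}\Big),\qquad
{\bf U}({\bf y})=-Kf(|{\bf y}|)\,({\bf y}\cos\chi+{\bf y}^\perp\sin\chi).
\end{equation}
The profile $f(|{\bf y}|)$ is smooth, positive in the open unit disc $\Omega$ and zero outside. The pitch obeys $|\chi|<\pi/2$, and $K>0$ is the Kubo number of an eddy.

The velocity ${\bf v}$ is the sum over live eddies. The centre ${\bf X}_j$ starts at ${\bf c}_j$ and moves with the sum over all larger ones. Compression could pile eddies up, so we add one rule: an eddy is removed early, possibly at birth, when its disc meets that of a live eddy with radius in $(\ell_j,2\ell_j]$.

We work in a periodic square whose side is a large multiple of $L$, depending on ${\bf U}$. There are arbitrarily early instants that no lifetime covers, so the rules define a unique stationary, homogeneous flow. A random orientation of the square and a random overall sign of $\chi$ make it isotropic. The constants $c,C>0$ below change from line to line. They never depend on $\eta$, $L$, the initial separation $\Delta_0$ or the time $t$.

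At most one eddy per octave covers any point. Hence, with $B\ge1$ depending only on ${\bf U}$,
\begin{equation}
\sum_{\ell_j\le\ell}|{\bf v}_j|\le B\ell^{1/3},\qquad
\sum_{\ell_j\ge\ell}|\nabla{\bf v}_j|\le B/\tau_\ell .
\label{B}
\end{equation}
This has three consequences.

(a) Velocity differences over a distance $d$ are at most $3Bd^{1/3}$. The separation of two tracers therefore obeys $|d\Delta^{2/3}/dt|\le2B$.

(b) Let $d$ be the distance from ${\bf X}_j$ to a tracer or to the centre of a smaller eddy. Then $|\dot d|\le B(d+\ell_j)/\tau_{\ell_j}$, so $d+\ell_j$ changes by at most a factor $e^B$ while $j$ lives.

(c) Fix a point and a time. The number of live eddies with $\ell_1\le\ell\le\ell_2$ and centre within $D\ell$ of the point is stochastically dominated by a Poisson variable of mean $\pi D^2e^{2B}\phi\ln(\ell_2/\ell_1)$. To see this, reveal the eddies in order of decreasing radius. Those larger than $\ell$ do not depend on the rest, and their flow changes areas by at most $e^{2B}$ in a time $\tau_\ell$. This bounds the area of the admissible birthplaces. For several points the means add.

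{\em Surface flow divergence}.---
Each eddy is the trace of an incompressible flow below a flat free-slip surface $z=0$. In its own units that flow is $({\bf U}Z'(z),-Z(z)\nabla\cdot{\bf U})$, where $Z$ is smooth, odd and compactly supported, with $Z'(0)=1$. Water sinks in the core and rises farther out.

Since $f{\bf y}$ is a gradient, ${\bf v}=\cos\chi\,\nabla\Phi+\sin\chi\,(\nabla\Phi)^\perp$ for some $\Phi$. The divergence and vorticity are $\cos\chi\,\nabla^2\Phi$ and $\sin\chi\,\nabla^2\Phi$. Their mean squares add up to $\langle|\nabla{\bf v}|^2\rangle$, so that exactly
\begin{equation}
{\cal C}=\cos^2\chi .
\end{equation}

For small $\phi$ the structure functions of all orders $p>0$ have Kolmogorov's exponents,
\begin{equation}
c\,\phi\,d^{p/3}\le\langle|{\bf v}({\bf x}+{\bf d})-{\bf v}({\bf x})|^p\rangle\le C d^{p/3},\qquad 4\eta\le d\le L .
\end{equation}
The upper bound is (a). For the lower bound, fix a large $\Lambda$ and take an eddy with $d/4\le\ell<d/2$. By (b) and (c), the probability that another eddy of radius within a factor $\Lambda$ ever comes within $3\Lambda\ell$ of it is $O(\phi)$. If none does, Eq.~(\ref{B}) limits the increment due to all other eddies to $C\Lambda^{-1/3}d^{1/3}$. The eddy itself gives at least $cd^{1/3}$ on a fixed part of its disc. These parts cover an area fraction of at least $c\phi$.

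{\em Pair dispersion}.---
The exponents are determined by the action of a single eddy. Let $T$ be the time-one map of ${\bf U}$. For a unit vector ${\bf e}$, let $J=|T({\bf y}+\rho{\bf e})-T({\bf y})|/\rho$ be the stretching of a pair at distance $\rho$, and put
\begin{equation}
g_q(\rho)=\int(J^q-1)\,d^2y,\qquad
\psi_\rho(q)=\min(1,\rho)^{-2/3}\int_0^\rho u^{-1/3}g_q(u)\,du .
\end{equation}
Since $|g_q|\le C\min(1,1/\rho)$, the function $\psi_\rho(q)$ is continuous for $0\le\rho\le\infty$, and so is its $q$-derivative $\psi'_\rho$. It is strictly convex in $q$ and vanishes at $q=0$.

For $\rho\ge2$ at most one particle moves, and its displacement is isotropically distributed. As $|{\bf y}|^q$ is strictly subharmonic,
\begin{equation}
g_q(\rho)>0\qquad(\rho\ge2,\ q>0).
\label{far}
\end{equation}
Also $g_1\ge0$, because the increment of $T({\bf y})-{\bf y}$ integrates to zero. Hence $\psi_\infty(1)>0$.

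Let $\theta$ be the largest $q$ with $\psi_\infty(q)\le0$, and $\theta_*$ the largest $q$ with $\psi_\rho(q)\le0$ for all $\rho$. Then $0\le\theta_*\le\theta<1$. We define weak and strong compressibility by
\begin{align*}
\text{(W)}&\quad \psi_\rho'(0)>0\ \text{ for } 0\le\rho\le\infty,\\
\text{(S)}&\quad \psi_\rho(\theta)<0\ \text{ for } 0\le\rho<\infty .
\end{align*}
Under (S), $\theta_*=\theta>0$. Tracers are released at fixed points at time zero, and $\tau_0=\Delta_0^{2/3}$.

{\bf Theorem 1.} {\em Fix ${\bf U}$, $p\ge1$ and $\delta>0$. For every sufficiently small $\phi>0$ there are $c,C$ such that, for $\Delta_0\ge C\eta$ and $\tau_0\le t\le\tau_L$,}
\begin{equation}
c\,(t/\tau_0)^{\frac32(p-\theta)-\delta}\le\frac{\langle\Delta^p(t)\rangle}{\Delta_0^p}\le C\,(t/\tau_0)^{\frac32(p-\theta_*)+\delta}.
\label{main}
\end{equation}
{\em Under} (W), {\em moreover, $\Delta(t)\ge ct^{3/2}$ with probability at least $3/4$, so that $ct^3\le\langle\Delta^2\rangle\le Ct^3$.}

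{\bf Theorem 2.} {\em Fix $f$ and $0<{\cal C}\le1$.}

(i) {\em If ${\cal C}<1/2$, then} (W) {\em holds for small $K$. If ${\cal C}\ge1/2$, both $\theta$ and $\theta_*$ tend to $(8{\cal C}-4)/(3+4{\cal C})$ as $K\to0$.}

(ii) {\em For large $K$} (S) {\em holds. As $K\to\infty$, $\theta$ tends to the root $q=\theta_c$ of}
\begin{equation}
\sum_{n\ge1}\frac{\beta_n(q)}{(n+1)(n-\frac13)}=3-\frac{27\,\Gamma(\frac23)}{4\,\Gamma(\frac13)^2},\qquad
\beta_n(q)=\Big[\frac{(\frac23+\frac q2)_n}{n!}\Big]^2,
\label{root}
\end{equation}
{\em where $(\cdot)_n$ is the rising factorial. This root satisfies $5/6<\theta_c<6/7$.}

Part (i) recovers the Kraichnan exponents. Part (ii) shows that for every ${\cal C}>0$, with $K$ large and then $\phi$ small,
\begin{equation}
c\,(t/\tau_0)^{12/7}\le\langle\Delta^2(t)\rangle/\Delta_0^2\le C\,(t/\tau_0)^{7/4},
\label{bracket}
\end{equation}
however long the inertial range is. The limiting exponent is $\alpha_c=3-3\theta_c/2$. For each $0<{\cal C}<1/2$, increasing $K$ thus takes the flow from Richardson's law to Eq.~(\ref{bracket}), with ${\cal C}$ and all structure function exponents unchanged.

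The proof compares the motion with a jump process that has independent increments in a suitable clock. The clock is Lamperti's \cite{lamperti}, and the role of the root $\theta$ is familiar from Cram\'er's method for self-similar Markov processes \cite{rivero}. Our separation is not Markovian, since eddies of all sizes act at once and persist. We control this memory first.

{\em Reduction to single eddies}.---
Take two or three tracers at mutual distances $\Delta_0\ge\eta$, and fix $\tau_0\le t\le\tau_L$. By (a), all distances stay below $r=(\tau_0+2Bt)^{3/2}$ up to time $t$, and $r$ is comparable to $t^{3/2}$. Let $d_{\min}$ be the smallest distance, and define
\begin{equation}
b=\max(\eta,d_{\min}),\qquad A_s=\phi\int_0^s\frac{ds'}{\tau_{b(s')}} .
\end{equation}
Let $F=e^G$, where $G$ is a smooth function of the logarithms of the distances, with bounded gradient.

An isolated eddy would apply the map $T_{{\bf c},\ell}\,{\bf x}={\bf c}+\ell\,T(({\bf x}-{\bf c})/\ell)$. Let $\xi_j$ be the change of $G$ that this map would cause at the birth of $j$, and let $Y_s=\sum_{0<t_j\le s}\xi_j$. Put
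\begin{equation}
{\cal L}F=\int_\eta^\infty\frac{d\ell}{\ell^3\tau_\ell}\int d^2c\,(F\circ T_{{\bf c},\ell}-F),
\quad\text{so that}\quad
{\cal L}\Delta^q=\frac{\psi_{\Delta/\eta}(q)}{\tau_{\max(\eta,\Delta)}}\,\Delta^q .
\label{gen}
\end{equation}
The exponential formula for Poisson processes gives a martingale of mean one,
\begin{equation}
M_s=\exp\Big(Y_s-\phi\int_0^s\frac{{\cal L}F}{F}\,ds'+O(1)\Big).
\label{mart}
\end{equation}
The $O(1)$ term accounts for the absent radii $\ell>L$ and is at most $C\phi t/\tau_L$.

{\bf Lemma.} {\em Given $k\ge1$ and $\epsilon>0$, there is $D$ such that for small $\phi$}
\begin{equation}
|G_s-G_0-Y_s|\le E_s\qquad(s\le t),
\end{equation}
{\em where $\exp(kE_s-\epsilon A_s)$ is a supermartingale and $E_0\le C(1+N_0)$. Here $N_0$ counts the eddies alive at time zero with $b/D\le\ell\le Dr$ and centre within $D\ell$ of a tracer.}

The proof uses only upper bounds on future birth rates. It therefore also applies from any stopping time, and when those rates are multiplied by a predictable factor with a fixed bound.

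{\em Step 1: the effect of one eddy.} The velocities add, so $G_s-G_0=\sum_j\zeta_j(s)$, where $\dot\zeta_j=\sum_i\nabla_iG\cdot{\bf v}_j({\bf x}_i)$ and
\[
|\dot\zeta_j|\le C\min(1,\ell_j/b)/\tau_{\ell_j}.
\]
At time $\max(t_j,0)$, set $\omega_j=\min(1,\ell_j/b)$ if ${\bf X}_j$ is within $2e^B\ell_j$ of a tracer, and $\omega_j=0$ otherwise. By (b), an eddy with $\omega_j=0$ never covers a tracer. By (a), $\max(b,\ell_j)$ changes by a bounded factor while $j$ lives. Thus $|\zeta_j|,|\xi_j|\le C\omega_j$.

The eddies alive at time zero contribute at most $C(1+N_0)$. Those with $\ell<b$ give a geometric series, because discs in one octave are disjoint. Those with $\ell>r$ give at most $Ct/\tau_r\le C$ by Eq.~(\ref{B}). The others are counted in $N_0$.

{\em Step 2: classification.} Take $1\ll\Lambda\ll\Lambda'\ll D$. Call a newborn eddy {\em resonant} if $\omega_j>0$ and $1/\Lambda\le\ell_j/b\le\Lambda$. Let $V_s$ be the sum of $\omega_j$ over the other newborns.

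Call a newborn {\em tagged} if $\ell_j\ge b/D$ and it lies within $D\ell_j$ of a tracer. Tag also the eddies counted in $N_0$. Resonant eddies are tagged. The {\em window} of $j$ is the range of radii within a factor $\Lambda'$ of $\ell_j$. A resonant eddy is {\em disturbed} once it has coexisted, even for an instant, with another tagged eddy in its window.

Suppose an eddy $i$ in the window of a live resonant eddy $j$ touches a tracer or the disc of $j$. By (a) and (b), at time $\max(t_i,0)$ it was within $C\Lambda'\ell_i$ of a tracer, and $b\le C\Lambda\Lambda'\ell_i$. Also $\ell_i\le\Lambda\Lambda'r$. So $i$ is tagged if $D$ is large. Therefore, as long as $j$ is undisturbed, it is not removed early, and no other eddy in its window acts on the tracers or on ${\bf X}_j$.

{\em Step 3: undisturbed eddies.} Use the units $\ell_j$ and $\tau_{\ell_j}$, and put ${\bf y}_i={\bf x}_i-{\bf X}_j$. While $j$ is undisturbed, $\dot{\bf y}_i={\bf U}({\bf y}_i)+{\bf p}_i$, with
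\begin{equation}
|{\bf p}_i|\le C\epsilon'(1+|{\bf y}_i|),\qquad
|{\bf p}_i-{\bf p}_m|\le C\epsilon'|{\bf y}_i-{\bf y}_m|,\qquad
\epsilon'=\Lambda\,(\Lambda')^{-1/3}.
\end{equation}
For eddies above the window both bounds follow from Eq.~(\ref{B}). Eddies below it add at most $B(\Lambda')^{-1/3}$ to each ${\bf p}_i$, and they exist only if $\ell_j>\Lambda'\eta$. In that case all distances start above $1/\Lambda$. By continuity and Gronwall's inequality they stay above $c/\Lambda$, which gives the second bound.

Gronwall's inequality also keeps ${\bf y}_i$ within $C\epsilon'(1+|{\bf y}_i|)$ of the solution with ${\bf p}=0$. Each distance then has relative error $O(\epsilon')$, as three cases show. If one tracer starts within 2 of the centre and the other beyond 4, this is immediate. If both start beyond 2, ${\bf U}$ vanishes on both. If both start within 4, their difference obeys a linear equation. Its matrix, the mean of $\nabla{\bf U}$ along the joining segment, is perturbed by $O(\epsilon')$.

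Other eddies change $G$ by $O(\epsilon')$ during this time. So $|\zeta_j-\xi_j|\le C\epsilon'$ if $j$ ends its life undisturbed. Meanwhile $b$ stays within a factor $C\Lambda$ of $\ell_j$. For $\Lambda'\gg\Lambda^2$, at most one undisturbed resonant eddy is therefore alive at any time.

{\em Step 4: counting.} Call a tagged birth a {\em coincidence} if a tagged eddy in its window is already alive. Every disturbance begins at a coincidence, and each coincidence newly disturbs at most two eddies. Let $N^{\rm t}$, $N^{\rm r}$ and $N^{\rm c}$ count tagged births, resonant births and coincidences. Let $\Sigma_s$ be the time integral of $\sum1/\tau_{\ell_j}$ over live tagged eddies, so that $\Sigma\le N_0+N^{\rm t}$. Steps 1--3 show that for any $0<\kappa\le1$ we may take
\begin{equation}
E=C(1+N_0+V+\epsilon'N^{\rm r}+N^{\rm c})+\kappa(N_0+N^{\rm t}-\Sigma),
\end{equation}
with $C$ depending only on ${\bf U}$ and $G$. Integrating the birth intensity bounds the conditional mean increments:
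\[
\langle dV\rangle\le C\Lambda^{-1/3}dA,\quad
\langle dN^{\rm r}\rangle\le C\Lambda^{2/3}dA,\quad
\langle dN^{\rm t}\rangle\le C_D\,dA,\quad
\langle dN^{\rm c}\rangle\le C_D\,\phi\,d\Sigma .
\]
The jumps of $E$ are bounded. Hence the relative drift of $\exp(kE-\epsilon A)$ is at most
\[
\big[C_k(\Lambda^{-1/3}+\epsilon'\Lambda^{2/3}+\kappa C_D)-\epsilon\big]dA+\big[C_kC_D\phi-k\kappa\big]d\Sigma .
\]
Choosing $\Lambda$, $\Lambda'$, $D$, $\kappa$ and $\phi$ in this order makes both brackets negative. This proves the lemma.

By (c), a further decrease of $\phi$ gives
\begin{equation}
\langle e^{kE_0}\rangle\le C(r/\Delta_0)^\epsilon,\qquad {\rm Prob}(N_0=0)\ge c\,(r/\Delta_0)^{-\epsilon}.
\label{init}
\end{equation}

{\em Dispersion bounds}.---
We now prove Theorem 1. For the upper bound we show that, for every $\epsilon>0$ and small $\phi$,
\begin{equation}
{\cal L}F\le-\mu F/\tau_b\ \text{ everywhere, with }\mu>0
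\quad\Longrightarrow\quad
\langle F_t\rangle\le CF_0(r/\Delta_0)^\epsilon .
\label{super}
\end{equation}
Indeed, $|e^{m\xi_j}-e^{\xi_j}|\le C(m-1)\omega_j$, so ${\cal L}F^m\le-\mu F^m/2\tau_b$ for some $1<m<2$. Equation (\ref{mart}) for $F^m$ gives $\langle e^{mY_t+\mu A_t/2}\rangle\le C$. With $k=m/(m-1)$, H\"older's inequality yields
\[
\langle F_t\rangle/F_0\le\langle e^{Y_t+E_t}\rangle\le C\langle e^{kE_t-\mu A_t/2}\rangle^{1/k}.
\]
The lemma and Eq.~(\ref{init}) complete the proof of (\ref{super}).

For $0<q<\theta_*$, strict convexity and compactness give $\max_\rho\psi_\rho(q)<0$. So (\ref{super}) applies to $F=\Delta^q$. Since $\Delta^p\le r^{p-q}\Delta^q$, taking $q$ near $\theta_*$ gives the upper bound in Eq.~(\ref{main}). If $\theta_*=0$, the bound $\Delta\le r$ suffices.

For the lower bound take $G=\ln\Delta$ and $\theta<q<1$. Then $\psi_\infty(q)>0$ and $\mu=\psi'_\infty(q)>0$. Let $\epsilon\ll(p-q)\mu/p$. Choose $\rho_0\ge1$ so that $\psi_\rho(q)\ge0$ and $|\psi'_\rho(q)-\mu|\le\epsilon$ for $\rho\ge\rho_0$.

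Condition on $N_0=0$ and reweight the ensemble by the martingale $M_t$ belonging to $\Delta^q$. This multiplies the birth rates by the bounded factor $e^{q\xi}$. Now $Y$ has compensator $\int\psi'_{\Delta/\eta}(q)\,dA+O(1)$, bounded jumps and predictable quadratic variation at most $CA$. Apply the maximal inequality to its exponential supermartingales and to that of the lemma. With reweighted probability at least $1/2$,
\begin{equation}
|Y_s-\mu A_s|\le C+2\epsilon A_s,\qquad
|\ln(\Delta_s/\Delta_0)-\mu A_s|\le C+3\epsilon A_s
\end{equation}
for all $s\le t$ before $\Delta$ falls to $\rho_0\eta$. If $\Delta_0/\eta$ is large enough, the second inequality prevents that fall. On this event $M_t\le Ce^{qY_t}$, and
\[
\phi t=\int_0^t\Delta^{2/3}dA\le C\tau_0\,e^{\frac23(\mu+3\epsilon)A_t},\qquad
\frac{\Delta_t^p}{M_t}\ge c\,\Delta_0^p\,e^{[(p-q)\mu-5p\epsilon]A_t}.
\]
Eliminate $A_t$, average, and multiply by ${\rm Prob}(N_0=0)$ from Eq.~(\ref{init}). Taking $q$ near $\theta$ and then $\epsilon$ small gives the lower bound in Eq.~(\ref{main}).

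Finally assume (W), and let $\mu=\min_\rho\psi'_\rho(0)$. Restart the lemma at a stopping time $\sigma$, with $k=1$ and $\epsilon=\mu/2$. Disjointness within octaves gives $N_0\le C[1+\ln(r/\Delta_\sigma)]$. For stopping times $\sigma\le\sigma'\le t$, Jensen's inequality then gives, conditionally on the past at $\sigma$,
\begin{equation}
\langle\ln(\Delta_{\sigma'}/\Delta_\sigma)\rangle\ge\tfrac12\mu\langle A_{\sigma'}-A_\sigma\rangle-C[1+\ln(r/\Delta_\sigma)].
\label{drift}
\end{equation}
Let $\sigma_m$ be the first time that $\Delta\ge re^{-m}$, capped at $t$. It is zero for large $m$. If $\sigma_{m+1}<\sigma_m$, then between these times $b\le re^{-m}$ and the net growth of $\ln\Delta$ is at most 1. So Eq.~(\ref{drift}) gives
\[
\phi\,\langle\sigma_m-\sigma_{m+1}\rangle\le Cm\,e^{-2m/3}\,t\qquad(m\ge1).
\]
Summing, we find a constant $m_0$ with ${\rm Prob}(\sigma_{m_0}=t)\le1/8$. On the complement, Eq.~(\ref{drift}) with $\sigma'=t$ bounds the mean of the nonnegative variable $\ln(r/\Delta_t)$ by $Cm_0$. Markov's inequality completes the proof of Theorem 1.

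{\em Value of the exponent}.---
To prove Theorem 2(i), expand $J^q$ in the increment of $T({\bf y})-{\bf y}$. The linear term integrates to zero. Let $P(\rho)$ be the integrated squared transverse increment of $f{\bf y}$. As this field is a gradient, the longitudinal one is $P+\rho P'$. The mixed term vanishes by reflection. Hence
\[
g_q=\frac{qK^2}{2\rho^2}\big[(1-2{\cal C})\rho P'+q(P+{\cal C}\rho P')\big]+O\big(qK^3\min(1,\rho^{-2})\big).
\]
Integration by parts gives, uniformly in $\rho$ and in $0<q\le1$,
\begin{equation}
\frac{\psi_\rho(q)}{qK^2}\to\lambda_\rho\big[(1-2{\cal C})\nu_\rho+q(1+{\cal C}\nu_\rho)\big],\qquad
\nu_\rho=\frac43+\frac{\rho^{-4/3}P(\rho)}{\int_0^\rho u^{-7/3}P\,du},
\end{equation}
with $\lambda_\rho$ bounded away from zero. Since $\nu_\rho\ge\nu_\infty=4/3$, part (i) follows.

For part (ii) let $5/6\le q\le6/7$. As $K\to\infty$, $T$ tends to the map that sends $\Omega$ to its centre and fixes all other points. We mark quantities belonging to this map with a bar. With $\Omega'=\Omega+\rho{\bf e}$,
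\begin{equation}
\bar g_q(\rho)=\int_{\Omega'\setminus\Omega}\big[2(|{\bf y}|/\rho)^q-1\big]d^2y-\pi .
\label{gbar}
\end{equation}

{\em Convergence.} We have $|g_q-\bar g_q|\le2\rho^{-q}\int_\Omega|T|^q$, and the integral tends to zero. As $q>2/3$, this controls the range $\rho\ge\epsilon$.

For $\rho\le\epsilon$, write $T$ in complex notation as $T(y)=y\,(h/|y|)^{1+i\tan\chi}$, where $h(|y|)\le|y|$ is increasing. Then $|\nabla T|\le C(1+h')$, so the integral of $J$ over $|y|\le2$ is bounded uniformly in $K$. On $|y|\le1-2\epsilon$, $J\to0$ uniformly, because the origin is a hyperbolic sink. The rest of the set where $J\ne1$ has area $O(\epsilon)$, and by H\"older's inequality it contributes $O(\epsilon^{1-q})$. So $g_q$ for large $K$, like $\bar g_q$, equals $-\pi+O(\epsilon^{1-q})$. Thus $\psi_\rho(q)\to\bar\psi_\rho(q)$ uniformly in $\rho$ and $q$.

{\em The root.} Write $\bar\psi_\infty$ as $(2\pi)^{-1}\iint|{\bf y}-{\bf y}'|^{-4/3}(\bar J^q-1)$, integrated over both particle positions. For $|{\bf y}|<|{\bf y}'|$, the angular mean of $|{\bf y}-{\bf y}'|^{-4/3-q}$ is $|{\bf y}'|^{-4/3-q}\sum_n\beta_n(q)(|{\bf y}|/|{\bf y}'|)^{2n}$. Pairs with one point and with two points in $\Omega$ give the two terms of
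\[
\frac{\bar\psi_\infty(q)}{\pi}=\sum_{n\ge1}\frac{\beta_n(q)-\beta_n(0)}{(n+1)(n-\frac13)}-\frac34\sum_{n\ge0}\frac{\beta_n(0)}{n+1}.
\]
Gauss's summation gives
\[
\sum_{n\ge0}\frac{\beta_n(0)}{n-\frac13}=-3\,{}_2F_1(\tfrac23,-\tfrac13;1;1)=-\frac{9\,\Gamma(\frac23)}{\Gamma(\frac13)^2}.
\]
By partial fractions, $\bar\psi_\infty/\pi$ is then the left side of Eq.~(\ref{root}) minus the right side. The left side increases with $q$, and the right side is $1.726\ldots$

Let $u_n$ be the $n$th term on the left, and $x=q/2-1/3\in(0,1/8)$. Then
\[
\frac{\beta_n}{n}-\frac{\beta_{n+1}}{n+1}=u_n\Big(1-\frac1{3n}\Big)\Big[1-2x+\frac{2x}{n+1}-\frac{nx^2}{(n+1)^2}\Big].
\]
The factor multiplying $u_n$ lies between $(1-2x)(1-\frac1{3n})$ and $1-2x$. Telescoping gives
\[
\tfrac14\beta_4\le(1-2x)\sum_{n\ge4}u_n\le\tfrac3{11}\beta_4 .
\]
We add the first three terms explicitly. The sum is below $1.262+0.459=1.721$ at $q=5/6$, and above $1.294+0.453=1.747$ at $q=6/7$. Hence $5/6<\theta_c<6/7$.

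{\em Condition} (S). First let $\rho\le1$. The crescent $\Omega'\setminus\Omega$ is swept out by translating half of the unit circle through distances $0\le u\le\rho$, and there $|{\bf y}|^q\le1+qu$. Equation (\ref{gbar}) gives $\bar g_q\le4\rho^{1-q}+2q\rho^{2-q}-2\rho-\pi$. Therefore
\[
\bar\psi_\rho(\tfrac67)\le\tfrac{84}{17}\rho^{1/7}+\tfrac{18}{19}\rho^{8/7}-\tfrac65\rho-\tfrac32\pi<-0.02 ,
\]
where we used $\rho^{1/7}\le(6+\rho)/7$ and $\rho^{8/7}\le\rho$. Convexity and $\bar\psi_\rho(0^+)\le0$ give $\bar\psi_\rho(\theta_c)<0$.

For $\rho\ge1$, rewrite Eq.~(\ref{gbar}) as
\[
\bar g_q=2\int_{\Omega'}\big[(|{\bf y}|/\rho)^q-1\big]d^2y-\int_{\Omega\cap\Omega'}\big[2(|{\bf y}|/\rho)^q-1\big]d^2y .
\]
The angular expansion of the first term has nonnegative coefficients, so that term is at least $\pi q^2/4\rho^2$. The second integral is absent for $\rho\ge2$. For $\rho=2-w$, its domain has area at most $\frac43w^{3/2}$, and its integrand is at most $2\rho^{-5/6}-1\le(1+7w)/8$. For $1\le\rho\le2$ it follows that
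\[
\int_\rho^\infty u^{-1/3}\bar g_q\,du\ge\frac{3\pi q^2}{16}\rho^{-4/3}-\frac25\rho^{-1/3}w^{5/2}\ge(0.409-0.4)\,\rho^{-4/3},
\]
since $\rho w\le1$. As $\bar\psi_\infty(\theta_c)=0$, again $\bar\psi_\rho(\theta_c)<0$.

By uniform convergence, $\theta\to\theta_c$, and $\psi_\rho(\theta)<0$ on $0\le\rho\le2$ for large $K$. For finite $\rho>2$, Eq.~(\ref{far}) gives $\psi_\rho(\theta)<\psi_\infty(\theta)=0$. This proves Theorem 2.

{\em Shape distortion of tracer triplets}.---
Release an equilateral triangle of side $\Delta_0$. Its sides $d_i$ satisfy $R^2=\frac13\sum d_i^2$. The product $R^2I_2$ is the smaller eigenvalue of the Gram matrix of ${\bf a}_1$ and ${\bf a}_2$. It is at most $a_1^2$ and does not depend on the labelling, so $R^2I_2\le d_{\min}^2/2$.

{\bf Theorem 3.} {\em Under} (S) {\em there is $\gamma>0$, depending only on ${\bf U}$, such that for small $\phi$ and in the range of Theorem 1}
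\begin{equation}
\frac{\langle R^2I_2\rangle}{\langle R^2\rangle}\le\frac{\langle d_{\min}^2\rangle}{2\langle R^2\rangle}\le C\,(t/\tau_0)^{-\gamma}.
\label{tri}
\end{equation}

To prove it, we construct a function of degree larger than $\theta$ to which (\ref{super}) applies. For $0<\gamma\le\theta/2$ put
\[
q=\theta-\gamma,\qquad H=\Big(\sum_id_i^{-q}\Big)^{-1},\qquad F=R^{2\gamma}H .
\]
If an eddy multiplies $d_i^q$ by $m_i$, it multiplies $H$ by the harmonic mean of the $m_i$ with weights $w_i=H/d_i^q$. Let $Q\ge0$ be the excess of the arithmetic over the harmonic mean, integrated over eddies as in Eq.~(\ref{gen}). The relative change of $R^{2\gamma}$ is at most $C\gamma\min(1,\ell/R)$. Hence
\begin{equation}
\frac{{\cal L}F}{F}\le\sum_iw_i\frac{\psi_{d_i/\eta}(q)}{\tau_{\max(\eta,d_i)}}-Q+\frac{C_1\gamma}{\tau_{\max(\eta,R)}} .
\label{LF}
\end{equation}
Convexity between $\theta/2$ and $\theta$ gives $\psi_\rho(q)\le-c\gamma$ for all $\rho$. The shortest side has weight at least $1/3$, so the sum is at most $-c_1\gamma/\tau_b$. Here $c_1$ and $C_1$ do not depend on $\gamma$. Fix $\Lambda$ with $C_1\Lambda^{-2/3}\le c_1/2$, and distinguish three cases.

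(i) If $R\ge\Lambda b$, the right side of Eq.~(\ref{LF}) is at most $-c_1\gamma/2\tau_b$.

(ii) If $b\le8\eta$, then (S) and $\psi_\rho(q)\le\psi_\rho(\theta)/2$ bound the sum by $-c/\tau_b$, with $c$ independent of $\gamma$.

(iii) Otherwise all sides are comparable to $b$, and all weights are bounded below. An eddy with $b/8\le\ell\le b/4$ that covers one vertex leaves the opposite side unchanged. A fixed fraction of these eddies lengthen an adjacent side by at least a fixed factor. Thus $Q\ge c/\tau_b$, again with $c$ independent of $\gamma$.

The last term of Eq.~(\ref{LF}) never exceeds $C_1\gamma/\tau_b$. So for small $\gamma$ the hypothesis of (\ref{super}) holds in all three cases. Since $d_{\min}^2\le3r^{2-\theta-\gamma}F$, we obtain
\[
\langle d_{\min}^2\rangle\le C\Delta_0^2(r/\Delta_0)^{2-\theta-\gamma+\epsilon}.
\]
Theorem 1 gives $\langle R^2\rangle\ge c\Delta_0^2(r/\Delta_0)^{2-\theta-\epsilon}$. The choice $\epsilon=\gamma/6$ proves Eq.~(\ref{tri}).

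Large triangles are thus needles, with two particles close together and the third far away. The $R^2$-weighted distribution of $(a_1/R,a_2/R)$ concentrates at $(0,1)$ and $(\sqrt3/2,1/2)$. By symmetry the weights are $1/3$ and $2/3$. The simulations of \cite{cgs} likewise show two sharp peaks, one of them at $(0,1)$. Under (W), in contrast, all three sides exceed $ct^{3/2}$ with probability at least $1/4$, so $\langle d_{\min}^2\rangle/\langle R^2\rangle$ does not decay.

To summarize, a surface flow with Kolmogorov scaling, sweeping and finite correlation times has both a Richardson regime and a strongly compressible one, and ${\cal C}$ alone does not decide between them. Strong downwellings produce needle-like triangles and an exponent near 1.73. This value lies within the error bar of \cite{cgs} and below the range of the Kraichnan theory.

These are theorems about a kinematic model with round eddies. We have not quantified how small $\phi$ must be, and at intermediate $K$ we only bracket the exponent. The numerical agreement does not establish the mechanism in water. Condition (S) makes pairs contract below $\eta$, whereas simulated Navier--Stokes surface flows have a positive Lyapunov exponent \cite{boffetta}, and experiments in a larger tank show a long ballistic range \cite{li}. Equation (\ref{main}) offers a test. Under (S) it predicts $\langle\Delta^p\rangle\propto\Delta_0^\theta\,t^{3(p-\theta)/2}$, so an exponent $\alpha\approx1.73$ should come with $\langle\Delta\rangle\propto\Delta_0^{0.85}t^{0.23}$.

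\end{document}
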